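# A Short Proof of the Kleene Theorem for Effectful State Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Milius and Silva proved that, for every finitary monad $\mathbb T$, finite $\mathbb T$-automata and reactive expressions define the same formal power series. We give a short proof of this theorem in full generality. We read an automaton as a tree grammar with one rule per state, and show that every closed expression derivable from a state has the semantics of that state. Both directions of the theorem follow from this one lemma.

## 1 Introduction

Two abstractions have made it possible to treat many kinds of machines at once. Monads describe computational effects [9], and coalgebras describe the observable behaviour of systems with state [10]. They meet in Jacobs' *$\mathbb T$-automata* [6], finite machines whose transitions carry an effect given by a monad $\mathbb T$. Goncharov, Milius and Silva [5] showed that these include weighted, pushdown and tape machines. They also introduced a syntax for them, the *reactive expressions*. Their main general result is a Kleene theorem [5, Section 4], which says that automata and expressions have the same expressive power.

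In this paper we give a simpler proof of that theorem. The usual difficulty is that an expression is executed by unfolding,
$$\mu x.\,e\ \mapsto\ e[\mu x.\,e/x],$$
so that one has to keep track of nested substitutions. We avoid this by turning each state $x$ into a grammar rule $x\to\mu x.(\ldots)$, which may be applied at any occurrence of $x$, bound or free. If an expression is derivable from $x$, then substituting it for $x$ merely continues a derivation. Derivability is therefore preserved by execution, and this gives the semantic content of both directions.

The proof needs no finiteness lemma for derivatives, no Bekić lemma, no semantics for open expressions, and no identities between composite substitutions. Sections 2 and 3 contain only definitions. The whole argument is Lemma 4.2 and the two paragraphs that prove Theorem 4.3.

**Related work.** The proof in [5] computes a closed instance of each fixpoint subexpression by an iterative procedure on triples of variable sets, substitutions and equations. It then establishes identities between these substitutions and compares iterated derivatives. For the converse it eliminates variables and applies the first construction to the result.

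Neighbouring Kleene theorems use similar tools. Silva, Bonsangue and Rutten [13] use successive substitutions and a bisimulation in one direction, and a finiteness argument for derivatives in the other. Dorsch, Milius, Schröder and Wißmann [4] use an adaptation of Bekić's lemma [2]. Schmid, Rozowski, Silva and Rot [11], following Milner [8], obtain expressions for finite systems on the way to a completeness theorem.

The two translations that we use are not new. Reading binders as states, and unfolding a graph until a state repeats, are standard ways of passing between $\mu$-terms and finite graphs. See Ariola and Klop [1] and, closest to our constructions, Deniélou and Yoshida [3, Definitions 3.5 and 3.6]. Giving distinct names to distinct binders is familiar from the $\mu$-calculus [7]. Our contribution is to treat both translations as derivations in a grammar, so that one short lemma verifies them together. We know of no earlier source for this argument.

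## 2 Moore Automata and Formal Power Series

Fix a finite set $A=\{a_1,\dots,a_n\}$ of actions and a set $B$ of outputs. A *Moore coalgebra* is a set $C$, possibly infinite, with an output map $o\colon C\to B$ and derivatives $\partial_a\colon C\to C$ for $a\in A$.

**Definition 2.1 (Language semantics).** An element $c$ of a Moore coalgebra denotes the formal power series $[\![c]\!]\colon A^*\to B$ given by
$$[\![c]\!](\epsilon)=o(c),\qquad [\![c]\!](aw)=[\![\partial_a c]\!](w).\tag{2.1}$$

This is the unique coalgebra morphism into the final coalgebra $B^{A^*}$, but we shall only use the equations (2.1).

## 3 Theories, $\mathbb T$-automata and Reactive Expressions

We recall the setting of [5]. Let $\mathbb T$ be a finitary monad on sets, presented by an equational theory $\mathcal E$ over a signature $\Sigma$. Thus $TX$ consists of the $\Sigma$-terms over $X$ modulo $\mathcal E$, and $\mathbb T$-algebras are the models of $\mathcal E$. We write $\bar t\in TX$ for the class of a term $t$.

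Let $B$ be a $\mathbb T$-algebra generated by a finite set $B_0$. Every element of $B$ is then the value $\beta^B$ of some $\Sigma$-term $\beta$ over $B_0$. All automata below have this output algebra.

**Definition 3.1 ($\mathbb T$-automaton).** A *$\mathbb T$-automaton* $m$ consists of a finite set $X$ of states and maps
$$o^m\colon X\to B,\qquad t^m\colon A\times X\to TX.$$
Since $TX$ is free on $X$, there are unique homomorphisms $o\colon TX\to B$ and $\partial_a\colon TX\to TX$ with $o(\bar x)=o^m(x)$ and $\partial_a\bar x=t^m(a,x)$. They make $TX$ a Moore coalgebra; this is the generalized powerset construction [12]. The semantics of a state $x$ is $[\![x]\!]_m=[\![\bar x]\!]$.

**Definition 3.2 (Reactive expression).** Fix an infinite set of variables. *Expressions* are given by
$$e\ ::=\ x\ \mid\ f(e,\dots,e)\ \mid\ \mu x.\,(a_1.e\pitchfork\dots\pitchfork a_n.e\pitchfork\beta),$$
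where $x$ is a variable, $f\in\Sigma$, and $\beta$ is a $\Sigma$-term over $B_0$. We abbreviate the last form to $\mu x.((a.e_a)_a\pitchfork\beta)$ and call it a *$\mu$-expression*. A *reactive expression* is a closed expression.

Reactive expressions form a Moore coalgebra as follows:
$$
\begin{aligned}
e&=f(e_1,\dots,e_k): & o(e)&=f^B(o(e_1),\dots,o(e_k)), & \partial_a e&=f(\partial_ae_1,\dots,\partial_ae_k);\\
e&=\mu x.((a.e_a)_a\pitchfork\beta): & o(e)&=\beta^B, & \partial_a e&=e_a[e/x].
\end{aligned}\tag{3.1}
$$
Hence every reactive expression $e$ denotes a series $[\![e]\!]$.

We regard expressions as finite trees with named variables. A $\mu$-node carries the pair $(x,\beta)$ as its label and has $n$ children, so the $x$ in "$\mu x$" is not a leaf. In (3.1) only a closed expression is substituted, so $e_a[e/x]$ simply replaces the free leaves $x$ of $e_a$ by $e$. The clauses (3.1) respect renaming of bound variables, and therefore so does $[\![e]\!]$.

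## 4 $\mathbb T$-automata as Grammars

**Definition 4.1 (Grammar, Derivation).** A *grammar* consists of a finite set $X$ of variables and, for each $x\in X$, one rule
$$x\ \to\ \mu x.((a.t_{x,a})_a\pitchfork\beta_x),$$
where the $t_{x,a}$ are $\Sigma$-terms over $X$ and $\beta_x$ is a $\Sigma$-term over $B_0$. It *describes* the $\mathbb T$-automaton $m$ on $X$ with
$$o^m(x)=\beta_x^B,\qquad t^m(a,x)=\overline{t_{x,a}}.$$

A *step* replaces one leaf $x\in X$ of an expression by the right-hand side of its rule. The leaf may be free or bound. The replacement is literal: nothing is renamed, and variables may be captured. We write $e\rightsquigarrow e'$ if $e'$ arises from $e$ by zero or more steps.

Every $\mathbb T$-automaton is described by a grammar: name its states by variables, and choose terms representing its outputs and transitions.

**Lemma 4.2.** *Consider a grammar on $X$ and the automaton it describes. If $t$ is a $\Sigma$-term over $X$ and $e$ is a closed expression with $t\rightsquigarrow e$, then $[\![e]\!]=[\![\bar t\,]\!]$.*

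*Proof.* Let $t^a$ be the result of simultaneously replacing each variable $x$ in $t$ by $t_{x,a}$. Then $\partial_a\bar t=\overline{t^a}$, because $\partial_a$ is a homomorphism. We show by induction on $t$ that, for closed $e$,
$$t\rightsquigarrow e\quad\text{implies}\quad o(\bar t\,)=o(e)\ \text{ and }\ t^a\rightsquigarrow\partial_ae\ \text{ for all }a\in A.\tag{4.1}$$

Let $t=f(t_1,\dots,t_k)$ with $k\ge0$. Steps change only variable leaves, so $e=f(e_1,\dots,e_k)$ with $e_i$ closed and $t_i\rightsquigarrow e_i$. The maps $o$, $\partial_a$ and $(-)^a$ all commute with $f$, so (4.1) follows from the induction hypothesis.

Let $t=x$. Since $e$ is closed, the derivation is nonempty and starts with the rule for $x$. Hence $e=\mu x.((a.e_a)_a\pitchfork\beta_x)$ with $t_{x,a}\rightsquigarrow e_a$ for all $a$. Thus $o(\bar x)=\beta_x^B=o(e)$, and
$$x^a\ =\ t_{x,a}\ \rightsquigarrow\ e_a\ \rightsquigarrow\ e_a[e/x]\ =\ \partial_ae,$$
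where the second derivation repeats $x\rightsquigarrow e$ at each free leaf $x$ of $e_a$. This proves (4.1).

By (4.1), the pair $(t^a,\partial_ae)$ again satisfies the hypotheses of the lemma. So (2.1) gives $[\![e]\!](w)=[\![\bar t\,]\!](w)$ by induction on the length of $w$, for all such pairs $(t,e)$ at once. $\square$

**Theorem 4.3 (Kleene theorem [5]).** *A formal power series $A^*\to B$ equals $[\![e]\!]$ for some reactive expression $e$ if and only if it equals $[\![x]\!]_m$ for some state $x$ of some $\mathbb T$-automaton $m$.*

*Proof.* ($\Rightarrow$) *Every expression is derivable in some grammar.* We may assume that $e$ is a $\mu$-expression. Otherwise, choose $\beta$ with $\beta^B=o(e)$ and pass to $\mu x.((a.\partial_ae)_a\pitchfork\beta)$, which has the same output and derivatives as $e$. Rename bound variables so that distinct $\mu$-nodes bind distinct variables. Let $X$ be the set of these variables, and let $g_x$ be the subexpression rooted at $\mu x$. As the right-hand side of the rule for $x$, take $g_x$ with each maximal proper $\mu$-subexpression $g_y$ replaced by the leaf $y$. Since $e$ is closed, all its variables lie in $X$, so these rules form a grammar. Let $m$ be the automaton it describes. We have $x\rightsquigarrow g_x$ by induction on the size of $g_x$: apply the rule for $x$, then derive each removed $g_y$ from the leaf that replaced it. In particular $x_0\rightsquigarrow e$, where $\mu x_0$ is the root of $e$. Lemma 4.2 gives $[\![e]\!]=[\![x_0]\!]_m$.

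($\Leftarrow$) *Every state derives some closed expression.* Choose a grammar describing $m$. Starting from $x$, apply steps at *free* leaves for as long as there are any. A free leaf $y$ has no $\mu y$ above it, so the binders along each branch remain pairwise distinct. The $\mu$-nodes therefore form a tree with at most $|X|$ levels, whose branching is bounded by the largest number of variable leaves in a right-hand side. This bounds the number of $\mu$-nodes. Each step adds one, so the process stops, at a closed expression $e$ with $x\rightsquigarrow e$. Lemma 4.2 gives $[\![e]\!]=[\![x]\!]_m$. $\square$

**Example 4.4.** Let $\mathbb T$ be the finite powerset monad, with union written $+$. Let $A=\{a\}$ and $B=\{\bot,\top\}$. The grammar
$$x\to\mu x.(a.(y+z)\pitchfork\bot),\qquad y\to\mu y.(a.z\pitchfork\top),\qquad z\to\mu z.(a.(x+y)\pitchfork\bot)$$
describes a nondeterministic automaton whose only accepting state is $y$. Five steps at free leaves lead from $x$ to the closed expression $\mu x.(a.(e_1+e_2)\pitchfork\bot)$, where
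$$
\begin{aligned}
e_1&=\mu y.\bigl(a.\mu z.(a.(x+y)\pitchfork\bot)\pitchfork\top\bigr),\\
e_2&=\mu z.\bigl(a.(x+\mu y.(a.z\pitchfork\top))\pitchfork\bot\bigr).
\end{aligned}
$$
Each of $y$ and $z$ has been expanded in two different ways. The proof never has to compare the two expansions, since it only uses that both are derivable from the same variable.

**Remark 4.5 (Sizes).** An automaton with $k$ states yields an expression with at most $k$ variable names and at most $k$ nested binders. Conversely, an expression $e$ with $k$ binders needs at most $k+1$ states, as in [5]. To see this, skip the initial reduction to a $\mu$-expression and build the same grammar, which has $k$ rules. Replacing each maximal $\mu$-subexpression $g_y$ of $e$ by $y$ gives a $\Sigma$-term $t$ with $t\rightsquigarrow e$. Now add one state with the output and derivatives of $\bar t$.

## 5 Conclusions and Future Work

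We have reduced the Kleene theorem for $\mathbb T$-automata to one observation: unfolding a fixpoint continues a derivation in the grammar of the automaton. The argument uses no particular equation of $\mathcal E$, and it does not use the finiteness of $B_0$. It therefore applies unchanged to every presentation of a finitary monad and every generating set of the output algebra.

We did use that each binder is immediately followed by an output and a full list of derivatives. It would be interesting to see how far the argument carries over to calculi such as [11], in which recursion and action prefixing are separate constructs and recursion may be unguarded.
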